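\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Spun Bing involutions]{H\"older Continuity of Spun Bing Involutions and a Conjecture of Freedman and Starbird}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Starbird proved that Bing's wild involution of the $3$-sphere has, in every system of coordinates, a modulus of continuity hardly better than $1/\log(1/t)$. They conjectured the same for the spun Bing involutions of $\mathbb S^n$, $n\ge4$. We disprove this in every dimension $n\ge4$: these involutions are conjugate to H\"older continuous ones. In fact the spun Bing space, with its self-similar metric, is bi-H\"older equivalent to the round sphere. The proof is a method of shrinking at a geometric rate, guided by a Dirichlet energy on trees.

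The conjecture also predicts that ramified spun involutions can have an arbitrarily poor modulus of continuity in all coordinates. We prove that this is so.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about homeomorphisms $f\colon\Sn\to\Sn$ with two properties:
\begin{itemize}
\item $f$ is an \emph{involution}, that is, $f^{-1}=f$;
\item $f$ is \emph{wild}, that is, no homeomorphism conjugates it to a smooth map.
\end{itemize}
Wildness does not depend on coordinates, but the modulus of continuity
\[
\Omega_f(t)=\sup\{|f(x)-f(x')|\colon |x-x'|\le t\}
\]
does. One therefore asks how small it can be made by conjugation.

The first wild involution was found by Bing \cite{B1} on $\mathbb S^3$. Its regularity appears in the problem list of Heinonen and Semmes \cite{HS}, and Onninen and Pankka \cite{OP} constructed wild involutions of $\mathbb S^3$ in $W^{1,p}$ for $p<2$. Freedman and Starbird \cite[Theorem 1]{FS1} proved a lower bound which implies that every conjugate $f$ of Bing's involution satisfies
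\begin{equation}\label{FS}
\limsup_{t\to0}\ \Omega_f(t)\,\log^{\beta}(1/t)=\infty\qquad\text{for all }\beta>1 .
\end{equation}
In a scholium they showed that \emph{ramified} versions of the involution can be arbitrarily worse.

Bing's construction can be spun into every higher dimension. One obtains nested tubes $\mathbb S^{n-2}\times D^2$ in $\Sn$, with $2^j$ tubes in the $j$th generation, all invariant under the group $O(n-2)$. Collapsing each component of their intersection to a point gives a sphere again, by the work of Lininger \cite{L} and Edwards \cite{E}. We call the involutions of this sphere induced by $O(n-2)$ the \emph{spun Bing involutions}. The one induced by a hyperplane reflection fixes a wild $(n-1)$-sphere.

The \emph{High-dimensional Bing Conjecture} \cite[Conjecture 2]{FS1} asserts that the theorem and the scholium of Freedman and Starbird remain true for the spun involutions when $n\ge4$. In particular it predicts \eqref{FS}. The following consequence of our main result, Theorem \ref{Main}, refutes it.

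\begin{theorem}[H\"older coordinates]\label{Holder}
For every $n\ge4$ there are $C,\gamma>0$ and an identification of the spun Bing space with the round sphere $\Sn$ in which every homeomorphism $f$ induced by $O(n-2)$ satisfies
\begin{equation}
|f(x)-f(x')|\le C|x-x'|^{\gamma}\qquad\text{for all }x,x'\in\Sn .
\end{equation}
In particular, every spun Bing involution is conjugate to a H\"older continuous involution. In the same coordinates the tubes of the $j$th generation have diameter at most $C\,2^{-\gamma j}$.
\end{theorem}

For comparison, the diameters in Bing's three-dimensional shrinks \cite{B1,B2} decay at best like $1/j$, and no faster shrink exists; see \cite{AS} and the discussion in \cite{FS2}.

The principal assertion of the scholium, on the other hand, survives spinning.

\begin{theorem}[Ramified involutions]\label{Ramified}
Let $n\ge4$, and let $\omega$ be a continuous increasing function with $\omega(0)=0$. There is a ramified spun Bing reflection such that every involution $f$ of $\Sn$ conjugate to it satisfies $\Omega_f(t)>\omega(t)$ along a sequence $t\to0$.
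\end{theorem}

The spun decomposition is of interest beyond involutions. It underlies Edwards's first double suspension theorems \cite{E} and Krushkal's sticky Cantor sets \cite{K}. It also bears on the parametrization problem for metric spheres. Semmes \cite{S} gave decomposition spaces self-similar metrics and showed that Bing's space then has no quasisymmetric parametrization. Higher-dimensional obstructions were found in \cite{PW,PV}. By \eqref{FS}, Bing's space has no bi-H\"older parametrization either. Theorem \ref{Main} shows that all of its spins have one.

\begin{remark}
Wild Lipschitz involutions of $\Sn$, $n\ge4$, were already constructed in \cite{FS1} from contractible manifolds. Their fixed sets are not manifolds, and they are not spun Bing involutions. We make no attempt to optimize $\gamma$, and we do not decide whether a spun Bing involution can be made Lipschitz.
\end{remark}

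\section{Distortion, complexity and isotopies}
Throughout, $n\ge4$ and
\[
d=n-2,\qquad I=[-1,1],\qquad S=\partial I^{d+1}.
\]
The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $n$ and on the pattern and the number $\lambda$ fixed in Section \ref{Model}.

An embedding has \emph{distortion} at most $L$ if it multiplies the length of every curve by a factor between $1/L$ and $L$. Such bounds $L$ are always taken to be at least $2$.

\begin{definition}
A homeomorphism $h$ of $S$ is \emph{$L$-admissible} if there is an isotopy $h_\tau$ from $h_0=\id$ to $h_1=h$ such that $(x,\tau)\mapsto(h_\tau(x),\tau)$ has distortion at most $L$.
\end{definition}

\begin{definition}
Consider spaces glued from finitely many Euclidean convex blocks. A piecewise linear (PL) homeomorphism between two such spaces has \emph{complexity} at most $L$ if its distortion is at most $L$ and its domain is covered by at most $L$ convex cells, each lying in a block and mapped affinely into a block.
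\end{definition}

All three kinds of bounds pass to inverses and multiply under composition.

\begin{lemma}\label{Isotopy}
Let $h$ be an orientation-preserving PL homeomorphism of $I^3$ of complexity at most $L$. Then the restriction of $h\times\id$ to $S=\partial(I^3\times I^{d-2})$ is $L^C$-admissible.
\end{lemma}

\begin{proof}
Denote the restriction by $h$ as well. A facet of $S$ is covered by $L$ convex cells on which $h$ is affine. One of them has volume at least $c/L$, so it contains a ball of radius $c/L$. After enlarging $L$ by a constant factor we may assume that $h$ is affine on a ball $B(p,1/L)$ in a facet. The rotations of the cube act transitively on facets. They are $C$-admissible, as one sees by projecting a path in $SO(d+1)$ radially to $S$. So we may assume that $h$ maps the ball into the same facet, which we identify with $I^d$.

The matrix $A=Dh(p)$ has $\det A>0$ and $\|A^{\pm1}\|\le L$. Write $A=e^Xe^Y$ with $X$ skew-symmetric, $\|X\|\le\pi$, and $Y$ symmetric, $\|Y\|\le\log L$. Put $A_\tau=e^{\tau X}e^{\tau Y}$. Let $p_\tau$ travel at constant speed along the segments from $p$ to $0$ and from $0$ to $h(p)$, and put $r_\tau=\dist(p_\tau,\partial I^d)$. Then
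\[
r_\tau\ge L^{-2},\qquad \int_0^1\frac{|\dot p_\tau|}{r_\tau}\,d\tau\le C\log L .
\]
Fix a Lipschitz function $\chi$ equal to $1$ on $B(0,\frac12)$ and to $0$ outside $B(0,1)$. The vector field
\[
V_\tau(x)=\chi\Big(\frac{x-p_\tau}{r_\tau}\Big)\big[\dot p_\tau+\dot A_\tau A_\tau^{-1}(x-p_\tau)\big]
\]
is bounded by $C\log L$, and its Lipschitz constant has integral at most $C\log L$. By Gronwall's inequality its time-one map $k$ is $L^C$-admissible. On $B'=B(p,\frac12L^{-3})$ the flow is $x\mapsto p_\tau+A_\tau(x-p)$. Hence $k^{-1}h$ is the identity on $B'$.

Radial projection, stereographic projection and a dilation give a chart $S\setminus\{p\}\to\R^d$ which takes $S\setminus B'$ into the unit ball, and whose inverse has distortion at most $L^C$ on that ball. In this chart $k^{-1}h$ becomes a homeomorphism $g$ supported in the unit ball. Alexander's isotopy $g_\tau(x)=\tau g(x/\tau)$ shows that $k^{-1}h$ is $L^C$-admissible.
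\end{proof}

\section{A convenient model of the spun decomposition}\label{Model}
Let $D$ be the closed unit disk and $D'=\frac12D$. Up to a bi-Lipschitz radial projection,
\[
\Sn=\partial(I^{d+1}\times D)=T\cup(I^{d+1}\times\partial D),\qquad T=S\times D .
\]
We write points as $(s,\xi,y)\in I\times I^d\times D$. The group $O(d)$ acts on $\xi$ through the radial identification of $I^d$ with the Euclidean ball. This action is bi-Lipschitz conjugate to the linear one, and its orbit space is a $3$-ball.

\begin{definition}
A \emph{returning arc} of sign $\sigma\in\{+,-\}$ is a smooth embedding $\alpha\colon I\times D\to I\times\operatorname{int}D'$ which maps $[-\frac12,\frac12]\times D$ into itself and satisfies
\begin{equation}\label{Arc}
\alpha(s,y)=(\sigma|s|,\,a_\pm(y))\qquad\text{for }\pm s\ge\tfrac12 ,
\end{equation}
where $a_+$ and $a_-$ are similarities. A \emph{pattern} is a finite nonempty family of returning arcs $\alpha_i$, of signs $\sigma_i$, with disjoint images.
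\end{definition}

The \emph{Bing pattern} consists of two unknotted arcs of opposite signs, clasped once. Its \emph{$m$-fold ramification} consists of $m$ such pairs placed side by side.

Spinning $\alpha_i$ gives the $O(d)$-equivariant embedding
\[
e_i\colon T\to S\times D',\qquad e_i(s,\xi,y)=(s',\xi,y'),\quad\text{where }(s',y')=\alpha_i(s,y).
\]
For a word $w=i_1\dots i_j$ of length $|w|=j$, put $e_w=e_{i_1}\cdots e_{i_j}$. The sets $T_w=e_w(T)$ are the \emph{tubes of generation $j$}. The \emph{spun space} $\mathbb X$ is obtained from $\Sn$ by collapsing each set $\bigcap_jT_{i_1\dots i_j}$ to a point. It inherits the action of $O(d)$. The Bing pattern gives the spun Bing space. A \emph{ramified} spun Bing space is defined in the same way, with the $m_j$-fold ramification placed in the tubes of generation $j$.

Following Semmes \cite{S}, fix $0<\lambda<1$ and give the shell $T_w^*=T_w\setminus\bigcup_iT_{wi}$ the scale $\lambda^{|w|}$. Precisely, for a rectifiable path $\Gamma$ put
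\[
\ell_j(\Gamma)=\length(\Gamma\setminus T)+\sum_{|w|<j}\lambda^{|w|}\length\big(e_w^{-1}(\Gamma\cap T_w^*)\big),
\]
and let $\rho(x,x')=\sup_j\inf_\Gamma\ell_j(\Gamma)$, the infimum being over paths from $x$ to $x'$. The model shell $T_\varnothing^*$ has finite path diameter, and its boundary components lie at positive distance from each other. Hence
\begin{equation}\label{Semmes}
\diam_\rho T_w\le C\lambda^{|w|},\qquad \ell_j(\Gamma)\ge c\lambda^{j}
\end{equation}
whenever $\Gamma$ joins two distinct tubes of generation $j$. Thus $\rho$ defines a metric on $\mathbb X$. Since $O(d)$ commutes with every $e_w$,
\begin{equation}\label{Equivariant}
\rho(gx,gx')\le C\rho(x,x')\qquad\text{for all }g\in O(d).
\end{equation}

\section{Ramified involutions}
We prove Theorem \ref{Ramified} first. The later sections do not depend on this one.

Consider the reflection $\xi_d\mapsto-\xi_d$ of a ramified spun Bing space. It interchanges the two components of the complement of its fixed set. Each component is the product of $\R^{d-1}$ with the interior of a ramified solid Alexander horned sphere. Van Kampen's theorem, applied as in \cite[Example 2B.2]{Ha}, gives its fundamental group as an increasing union $G=\bigcup G_j$. Here $G_j$ is free on meridians $x_w$, $|w|=j$, and
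\begin{equation}\label{Relation}
x_w=\prod_{l=1}^{m_j}\,[x_{w(l,+)},x_{w(l,-)}] .
\end{equation}
In this section homology has coefficients in $\mathbb Z/2$, and $\Phi(H)$ denotes the kernel of $H\to H_1(H)$.

\begin{lemma}\label{Rank}
Let $H\le G$ be generated by $R$ elements, where $R<m_j$ for all $j\ge J$. Then $\Phi(H)\cap G_J\subset\Phi(H\cap G_J)$.
\end{lemma}

\begin{proof}
Let $Y_0$ be a circle. Obtain $Y_{j+1}$ from $Y_j$ by attaching along each $x_w$, $|w|=j$, a surface of genus $m_j$ with one boundary circle, according to \eqref{Relation}. Then $\pi_1Y_j=G_j$, and $Y=\bigcup Y_j$ has fundamental group $G$. Let $\widetilde Y$ be the covering that corresponds to $H$, and let $\widetilde Y_j$ be the preimage of $Y_j$.

Suppose that a surface attached along $x_w$, with $|w|=j\ge J$, had a compact lift. Then $H$ would contain a conjugate of a nonzero power of each of the $2m_j$ generators on the right of \eqref{Relation}. Now $G$ is the free product, over the words $w'$ of length $j+1$, of the subgroups generated by $x_{w'}$ and its descendants. By Kurosh's subgroup theorem $H$ would be a free product of at least $2m_j$ nontrivial groups. By Grushko's theorem on the additivity of rank, $R\ge2m_j$, a contradiction. (See \cite{LS} for both theorems.)

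Therefore $H_2(\widetilde Y_{j+1},\widetilde Y_j)=0$ for $j\ge J$, and $H_1(\widetilde Y_J)\to H_1(\widetilde Y)$ is injective. The component of $\widetilde Y_J$ containing the base point has fundamental group $H\cap G_J$. The lemma follows.
\end{proof}

\begin{lemma}\label{Chain}
There are integers $R_1,R_2,\dots$, depending only on $n$ and $\omega$, with the following property. Suppose that an involution $f$ of the round $\Sn$ is conjugate to a ramified spun Bing reflection, and $\Omega_f(t)\le\omega(t)$ for small $t$. Then $G$ is the union of subgroups $H_i$, $i\ge i_0$, such that $H_i$ is generated by $R_i$ elements and $H_i\subset\Phi(H_{i+1})$.
\end{lemma}

\begin{proof}
Choose positive numbers $t_i<1$ with $\max\{t_{i+1},\omega(t_{i+1})\}<t_i/2$. Fix triangulations of $\Sn$ of mesh at most $t_i/2$, and let $R_i$ be their numbers of edges.

Let $\Sigma$ be the fixed set of $f$ and $U$ a component of its complement. Let $K_i$ be the union of the simplices of the $i$th triangulation that meet $\{x\in U\colon\dist(x,\Sigma)\ge t_i\}$. The $K_i$ increase and exhaust $U$, and $\dist(K_i,\Sigma)\ge t_i/2$. For large $i$ let $H_i$ be the image of $\pi_1K_i$ in $\pi_1U\cong G$, taken at a fixed base point.

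Define a retraction $r\colon\Sn\to\Sn\setminus U$ by $r=f$ on $U$ and $r=\id$ elsewhere. If $i$ is large and $x\in U\setminus K_{i+1}$, then $x$ and $f(x)$ both lie at distance less than $t_i/2$ from a point of $\Sigma$ nearest to $x$. So the geodesic between them misses $K_i$. Consequently the inclusion $\Sn\setminus K_{i+1}\to\Sn\setminus K_i$ is homotopic to the restriction of $r$. It therefore induces zero on $H_{n-2}$, because $H_{n-2}(\Sn)=0$. By Alexander duality $H_1(K_i)\to H_1(K_{i+1})$ is zero, which gives $H_i\subset\Phi(H_{i+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ramified}]
Suppose that $m_0,\dots,m_{J-1}$ have been chosen. They determine $G_J$ and its nontrivial element $x_\varnothing$. Free groups are residually finite $2$-groups, so $x_\varnothing$ lies outside some iterate $\Phi^{k_J}(G_J)$. Choose $m_J$ larger than all previous $m_j$ and larger than $R_1,\dots,R_{J+k_J}$.

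If a conjugate $f$ had $\Omega_f\le\omega$ near $0$, then $x_\varnothing\in H_J$ for some $J\ge i_0$. Lemmas \ref{Rank} and \ref{Chain}, applied $k_J$ times, would give
\[
x_\varnothing\in H_J\cap G_J\subset\Phi^{k_J}(H_{J+k_J}\cap G_J)\subset\Phi^{k_J}(G_J),
\]
contrary to the choice of $k_J$.
\end{proof}

\section{The plan of the construction}
Fix a pattern. Apart from a collar of the equator $\{s=0\}$, the map $e_i$ folds $S$ onto a hemisphere. As in the shrinks of Bing \cite{B1} and Edwards \cite{E}, we reparametrize $S$ before each fold. This amounts to choosing where the sphere is cut.

A circle is cut at only two points, and this makes Bing's shrink slow. A $2$-sphere shaped like the boundary of a thickened tree can instead be cut along a whole subtree. We use one generation to make the position of a point almost independent of two of its coordinates. These two coordinates then provide the thickness of the trees, and the other coordinates are shrunk one at a time. The following notion keeps account of the distortion. A homeomorphism $h$ of $S$ also denotes the map $h\times\id$ of $T$.

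\begin{definition}
A \emph{scheme} of depth $j$ is a family of homeomorphisms $h_w$ of $S$, indexed by the words with $|w|\le j$. For $w=i_1\dots i_k$ put
\[
\Psi_w=h_\varnothing\,e_{i_1}\,h_{i_1}\,e_{i_2}\,h_{i_1i_2}\cdots e_{i_k}\,h_w\colon T\to T .
\]
The $\Psi_w$ with $|w|=j$ are the \emph{final maps}. The scheme has \emph{cost} at most $L$ if $2^j\le L$, every $h_w$ is $L$-admissible, and every $\Psi_w$ has distortion at most $L$.
\end{definition}

One scheme can be followed by another, using $h_wh'_\varnothing$ at the junction. The final maps are then the compositions $\Psi_w\Psi'_{w'}$, and the costs multiply.

\begin{lemma}\label{Realize}
For a scheme of depth $j$ and cost at most $L$ there is a homeomorphism $H$ of $T$, equal to the identity on $\partial T$ and of distortion at most $L^C$, such that $H(T_w)=\Psi_w(T)$ for $|w|=j$.
\end{lemma}

\begin{proof}
Using the isotopy of $h_w$, put $\hat h_w(x,y)=(h_{w,\tau(y)}(x),y)$ with $\tau(y)=\min\{1,2-2|y|\}$. This homeomorphism of $T$ has distortion at most $CL$. It equals $h_w$ on $S\times D'$ and the identity on $\partial T$. Define
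\[
H=\Psi_w\,h_w^{-1}\,\hat h_w\,e_w^{-1}
\]
on $T_w^*$ if $|w|<j$, and on $T_w$ if $|w|=j$. The formulas for $w$ and for $wi$ both map $T_{wi}$ homeomorphically onto $\Psi_{wi}(T)$, and both equal $\Psi_we_w^{-1}$ on $\partial T_{wi}$. By induction on the depth, $H$ is a homeomorphism. Its distortion is at most $CL^3C^j\le L^C$.
\end{proof}

\section{The first generation}
From now on we write points of $S$ as $(z,v)\in I^2\times I^{d-1}$, where $z_1=s$. Let $\Pi\colon T\to S$ be the projection.

\begin{proposition}\label{Twist}
For $0<\varepsilon\le\frac12$ there is a scheme of depth $1$ and cost at most $\varepsilon^{-C}$ with the following property. If the $v$-coordinates of two points of $T$ differ by at most $\varepsilon^9$, then their images under any $\Pi\Psi_i$ differ by at most $C\varepsilon$.
\end{proposition}

\begin{proof}
Put $\eta=\varepsilon^3$ and $\mu=10\varepsilon^{-2}$, and let $\varphi_\sigma(s,\xi)=(\sigma|s|,\xi)$ be the fold. We use four homeomorphisms of $S$.

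The first, $\kappa$, changes $s$ by the odd homeomorphism of $I$ that takes $\frac12$ to $\eta$ and is affine on $[0,\frac12]$ and on $[\frac12,1]$. By \eqref{Arc},
\begin{equation}\label{NearFold}
|\Pi\kappa e_i\kappa^{-1}(x,y)-\varphi_{\sigma_i}(x)|\le2\eta .
\end{equation}

For the next two, project $S$ radially to the round sphere. Denote the point $(r\sin\theta,r\cos\theta,V)$ of that sphere by $[\theta,V]$, where $|V|\le1$ and $r=\sqrt{1-|V|^2}$. For $|\theta|\le\pi$ we have $\varphi_\sigma[\theta,V]=[\sigma|\theta|,V]$. Let $\chi(V)$ be $0$ for $1-|V|\le\varepsilon^2$, be $1$ for $1-|V|\ge2\varepsilon^2$, and be affine in $|V|$ in between. Define a twist and a slide by
\[
\mathsf t[\theta,V]=[\theta+\mu V_1,V],\qquad
\mathsf s_\sigma[\theta,V]=\Big[\theta,\ V-\frac{\sigma|\theta|\chi(V)}{\mu}(1,0,\dots,0)\Big].
\]
For fixed $\theta$ the slide perturbs the identity by a $\frac\pi{10}$-Lipschitz map supported in $\{|V|\le1-\varepsilon^2\}$, so it is a homeomorphism. On that support the coordinates $(\theta,V)$ have distortion at most $C/\varepsilon$. We compute
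\[
\mathsf t\,\varphi_\sigma\,\mathsf s_\sigma[\theta,V]=\big[\mu V_1+\sigma|\theta|(1-\chi(V)),\ V'\big],\qquad|V'-V|\le\varepsilon^2 .
\]
Replacing $V$ by $V'$ changes $r$ by at most $2\varepsilon$, and $r\le2\varepsilon$ wherever $\chi\ne1$. Hence
\begin{equation}\label{NoTheta}
\big|\mathsf t\,\varphi_\sigma\,\mathsf s_\sigma[\theta,V]-[\mu V_1,V]\big|\le C\varepsilon .
\end{equation}
The map $V\mapsto[\mu V_1,V]$ is $\frac12$-H\"older with constant $C\mu$.

The fourth homeomorphism, $\mathsf q$, is induced on rays by $(z,v)\mapsto(\eta|z|_\infty z/|z|,\,v)$. For $(z,v)\in S$ the $V$-coordinate of $\mathsf q(z,v)$ is $v/\sqrt{|v|^2+\eta^2|z|_\infty^2}$. Either $|z|_\infty=1$ or $|v|\ge1$. So this coordinate is within $\eta^2$ of $v/\sqrt{|v|^2+\eta^2}$, which is an $\eta^{-1}$-Lipschitz function of $v$.

All four maps are $\varepsilon^{-C}$-admissible, by linear interpolation in their formulas. Put
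\[
h_\varnothing=\mathsf t\,\kappa,\qquad h_i=\kappa^{-1}\mathsf s_{\sigma_i}\mathsf q .
\]
By \eqref{NearFold}, $\Pi\Psi_i$ is within $C\mu\eta\le C\varepsilon$ of $\mathsf t\,\varphi_{\sigma_i}\mathsf s_{\sigma_i}\mathsf q\,\Pi$. If two points have $v$-coordinates within $\eta^3=\varepsilon^9$, then after $\mathsf q$ their $V$-coordinates are within $3\eta^2$. By \eqref{NoTheta} their images are within $C\varepsilon+C\mu\eta\le C\varepsilon$.
\end{proof}

\section{The energy of a labelled tree}
A \emph{labelled tree} is a finite tree $\cT$, with at least one edge and with vertex degrees at most $3$, together with a continuous function $u\colon\cT\to I$ that is strictly monotone on each edge.

\begin{definition}
A \emph{splitting} of $\cT$ consists of a nondegenerate closed connected set $K\subset\cT$, none of whose boundary points is a vertex, and a sign for each boundary point. Beyond each boundary point lies one \emph{branch} of $\cT\setminus K$. The \emph{daughter} $\cT^\sigma$ is obtained by keeping $K$, replacing each branch of sign $\sigma$ by two copies attached at the same point, and deleting the other branches.
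\end{definition}

With the inherited labels, each daughter is again a labelled tree. It has at most six times as many edges as $\cT$.

A \emph{gauge} on $\cT$ is a length metric in which $u$ is piecewise linear, together with a base point $o$ lying within distance $1$ of all points. Its \emph{energy} is $\mathbf E=\int_\cT|u'|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Osc}
\osc u\le2\sqrt{\mathbf E}.
\end{equation}
Multiplying the lengths in a part of $\cT$ by $k$ divides the energy of that part by $k$.

The next lemma is the source of the geometric rate. Its repeated recentering at a median resembles Horstein's bisection scheme \cite{Ho}.

\begin{lemma}\label{Contract}
If $\cT$ has a gauge of energy $\mathbf E$, then it has a splitting for which both daughters have gauges of energy at most $0.98\,\mathbf E$.
\end{lemma}

\begin{proof}
Choose a point $o'$ such that every component of $\cT\setminus\{o'\}$ carries at most half of the energy. A minimizer of $x\mapsto\int\dist(x,\cdot)\,|u'|^2$ has this property. There are two or three components. Collect them in two groups $\cT_+$ and $\cT_-$, each carrying between $\frac13$ and $\frac23$ of the energy. We should like $o'$ to be the base point. Moving the base point requires a rescaling, which may spoil the balance, so we first optimize the gauge.

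\emph{Step 1: a balanced base point.} For a rooted labelled tree define a number $W$ recursively. It is $0$ for a point. Prefixing an edge on which $u$ has oscillation $a$ replaces $W$ by $a+W$. Joining several trees at their roots adds the values of $W^2$. Then $W^2$ is the least energy of a gauge based at the root, and this least value is attained. Indeed, if the first edge is given length $\tau$ and the rest is given height $1-\tau$, the least energy is $a^2/\tau+W^2/(1-\tau)$, whose minimum over $\tau$ is $(a+W)^2$.

Let $W(x)$ be the value for $\cT$ rooted at $x$. On an edge of oscillation $a$, at label distance $t$ from one end,
\[
W(x)^2=(P+t)^2+(Q+a-t)^2,
\]
where $P$ and $Q$ are the values for the trees beyond the two ends. This formula also holds at the ends. So $W$ is continuous, and we let $o$ be a point where it is least. Let $W_1,\dots,W_k$ be the values for the components of $\cT\setminus\{o\}$. Differentiating the formula in the direction of the $l$th component gives
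\[
W_l^2\le\sum_{l'\ne l}W_{l'}^2 .
\]
Thus, in an optimal gauge based at $o$, every component carries at most half of the energy. This gauge has energy at most $\mathbf E$. We use it from now on, and form the groups $\cT_\pm$ at $o'=o$.

\emph{Step 2: the splitting.} By homogeneity we may compute as if the total energy were $1$. Let $W_\sigma^2\in[\frac13,\frac23]$ be the energy of $\cT_\sigma$. For $0<\tau<1$ let $A$ and $B$ be the energies of the parts of $\cT_\sigma$ within and beyond distance $\tau$ from $o$. Put
\[
X_\sigma=\sqrt{\tau A},\qquad Y_\sigma=\sqrt{(1-\tau)B}.
\]
The Cauchy--Schwarz inequality gives $X_\sigma+Y_\sigma\le W_\sigma$. As $\tau$ runs from $0$ to $1$, $Y_\sigma$ decreases continuously from $W_\sigma$ to $0$. Choose $\tau=\tau_\sigma$, different from the distance of every vertex, so that
\[
0.19<Y_\sigma<0.21 .
\]
Let $K$ be the union of the two inner parts, and give the sign $\sigma$ to its boundary points in $\cT_\sigma$.

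Consider the daughter $\cT^\sigma$, based at $o$. Of $\cT_{-\sigma}$ only the inner part remains. Stretched to height $1$, it has energy $X_{-\sigma}^2$. In $\cT_\sigma$ the outer part has been doubled. Multiply the inner lengths by $b/\tau_\sigma$ and the outer lengths by $(1-b)/(1-\tau_\sigma)$, where $b=X_\sigma/(X_\sigma+\sqrt2Y_\sigma)$. The height is then at most $1$, and the energy is
\[
\frac{X_\sigma^2}{b}+\frac{2Y_\sigma^2}{1-b}=(X_\sigma+\sqrt2\,Y_\sigma)^2 .
\]
Since $W_\sigma\le0.817$ and $W_{-\sigma}\ge0.577$, the total energy of $\cT^\sigma$ is at most
\begin{align*}
&\big(W_\sigma+(\sqrt2-1)Y_\sigma\big)^2+(W_{-\sigma}-Y_{-\sigma})^2\\
&\qquad=1+2(\sqrt2-1)W_\sigma Y_\sigma-2W_{-\sigma}Y_{-\sigma}+(\sqrt2-1)^2Y_\sigma^2+Y_{-\sigma}^2\\
&\qquad\le1+0.143-0.219+0.008+0.045<0.98 .\qedhere
\end{align*}
\end{proof}

\section{Solids over a tree}\label{Solids}
We now realize a splitting by cutting a $3$-ball along a disk and doubling the halves. Fix $M\ge2$.

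\begin{definition}
A \emph{solid} over $\cT$ consists of a cube $I^3$ for each vertex and a box $[0,4+Ma]\times I^2$ for each edge, where $a$ is the oscillation of $u$ on the edge. The ends of the boxes are glued isometrically to distinct faces of the corresponding cubes. Every cube must retain a pair of opposite free faces.
\end{definition}

The \emph{label} $\bar u$ of a solid equals the value of $u$ at the vertex on each cube, and is affine in the long coordinate on each box. It is $M^{-1}$-Lipschitz. A solid is \emph{flat} if it has the form $P\times I$, where $P$ is an abstract polygon made of rectangles glued along full sides in the pattern of a tree. We denote the coordinate in this factor $I$ by $s$.

Each of the following three moves is a PL homeomorphism between solids. It has distortion at most $C$, uses at most $C$ cells per block, and changes labels by at most $C/M$. These bounds hold also when the move is performed at all the indicated places at once.

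\begin{itemize}
\item[(a)] \emph{Subdividing.} To insert a vertex in an edge, stretch the box affinely from length $4+Ma$ to length $10+Ma$, and regard the result as a box, a cube and a box in a row. Points move by at most $6$. Before and after, the label is within $10/M$ of the same affine function of slope $\pm1/M$.

\item[(b)] \emph{Flattening.} In each cube choose an oriented axis perpendicular to a pair of free faces. The directions so obtained at the two ends of a box differ by a number of quarter turns. Fix a PL homeomorphism of $[0,2]\times I^2$ which is the identity on one end and a quarter turn on the other. (Shear the lateral surface and extend by coning.) Inserting a power of it in each box aligns all the axes. The resulting solid is flat.

\item[(c)] \emph{Bending.} In a flat solid consider a cube inserted by (a), and call one of its boxes inner and the other outer. The cube and the adjacent piece of the inner box of length $2$ form a block $[0,4]\times I\times I$, with coordinates $(t,b,s)$, in which the cube is $\{t\ge2\}$. Fix a PL homeomorphism of the $(t,s)$-rectangle which is the identity on $\{0\}\times I$ and takes $\{4\}\times I$ isometrically onto $[2,4]\times\{1\}$. Its product with the identity in $b$ transfers the outer box, with everything beyond it, to the top face $\{s=1\}$ of the cube. Its mirror image transfers them to the bottom face.
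\end{itemize}

Let $N$ be a solid over $\cT$, and let a splitting be given. Insert vertices at the boundary points of $K$; there are at most two on each edge. Flatten the solid. Then bend the positive branches to the top and the negative branches to the bottom. This gives a homeomorphism
\[
\beta\colon N\to\widetilde N .
\]
Here $\widetilde N$ consists of a flat solid $P_K\times I$ over $K$, with the branches standing on the top or bottom faces of their end cubes.

The disk $P_K\times\{0\}$ cuts $\widetilde N$ into a positive and a negative half. Let $N^\sigma$ be the double of the half of sign $\sigma$ along this disk. It consists of $P_K\times I$ with two copies of each branch of sign $\sigma$, one on the top and one on the bottom. Thus \emph{$N^\sigma$ is a solid over $\cT^\sigma$, and the folding map $\phi\colon N^\sigma\to\widetilde N$ preserves labels.}

\begin{lemma}\label{Standard}
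If $\cT$ has $q$ edges, there is a PL homeomorphism $g\colon\widetilde N\to I^3$ of complexity at most $(qM)^C$ which on $P_K\times[-\frac12,\frac12]$ has the form
\[
g(p,s)=(s,k(p))
\]
for a homeomorphism $k\colon P_K\to I^2$. It can be chosen with either orientation.
\end{lemma}

\begin{proof}
Let $P$ be a polygon made of $l$ of our rectangles, with a marked boundary side of length $2$. Its $2l+2$ corners all lie on its boundary. Cutting each rectangle by a diagonal triangulates $P$ without interior vertices. List the corners in cyclic order, beginning at one end of the marked side and finishing at the other. Send them to the points $(i,i^2)$, $1\le i\le2l+2$, and extend affinely over the triangles. This is a homeomorphism onto a convex polygon. The image triangles have area at least $\frac12$ and diameter at most $Cl^2$, so the complexity is at most $(lM)^C$. The square $I^2$, cut into $l$ equal parallel strips, is mapped in the same way onto the same convex polygon. We obtain a homeomorphism $P\to I^2$ of complexity at most $(lM)^C$ which takes the marked side isometrically onto a side.

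Every branch of $\widetilde N$ is isometric to some $P\times I$. So we can map it onto a single cube standing on its attaching face, keeping that face fixed. For a positive branch, this cube and the part $\{s\ge\frac12\}$ of the end cube form the block $[2,4]\times I\times[\frac12,3]$ in the coordinates of (c). Take a fixed PL homeomorphism $[2,4]\times[\frac12,3]\to[2,4]\times[\frac12,1]$ which is the identity on the bottom side and on $\{2\}\times[\frac12,1]$. Its product with the identity in $b$ absorbs the extra cube. Negative branches are treated symmetrically.

We have mapped $\widetilde N$ onto $P_K\times I$, fixing $P_K\times[-\frac12,\frac12]$. Finally apply the first paragraph to $P_K$ to obtain $k$. Composing $k$ with a reflection of $I^2$ reverses the orientation.
\end{proof}

\section{Shrinking one coordinate}
\begin{proposition}\label{One}
Let $0<\delta\le\frac12$ and $1\le l\le d-1$. There is a scheme of cost at most $\delta^{-C}$ whose final maps $\Psi_w$ satisfy
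\[
\osc(v_l\circ\Psi_w)\le\delta,\qquad v_{l'}\circ\Psi_w=v_{l'}\quad\text{for }l'\ne l .
\]
\end{proposition}

\begin{proof}
Write $S=\partial(I^3\times Z)$, where $I^3$ carries the coordinates $(s,z_2,v_l)$ and $Z=I^{d-2}$ carries the others. A homeomorphism $N\to N'$ of $3$-balls induces a homeomorphism
\[
\partial(N\times Z)\times D\to\partial(N'\times Z)\times D
\]
with no larger distortion. We denote it by the same letter.

\emph{The trees.} Let $\cT_\varnothing=I$ with $u(x)=x$. It has a gauge of energy $2$. Split repeatedly by Lemma \ref{Contract}, and put $\cT_{wi}=(\cT_w)^{\sigma_i}$. By \eqref{Osc} there is $j\le C\log(1/\delta)$ such that $\osc u\le\delta/2$ on $\cT_w$ whenever $|w|=j$. All the trees up to this depth have at most $6^j\le\delta^{-C}$ edges. Put $M=C_0\delta^{-2}$, where the constant $C_0$ will be chosen at the end.

\emph{The scheme.} Let $N_\varnothing=[0,8+2M]\times I^2$ be the straight solid over $\cT_\varnothing$. Let $p_\varnothing\colon N_\varnothing\to I^3$ be the affine map that turns the long coordinate into $v_l$. Given $N_w$ with $|w|<j$, Section \ref{Solids} provides
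\[
\beta_w\colon N_w\to\widetilde N_w,\qquad g_w\colon\widetilde N_w\to I^3,\qquad N_{wi}=(N_w)^{\sigma_i}.
\]
The map $g_w$ takes the two halves of $\widetilde N_w$ onto the two halves of the cube. Doubling its restriction to the half of sign $\sigma_i$ defines $p_{wi}\colon N_{wi}\to I^3$. Put
\[
h_w=p_w\,\beta_w^{-1}\,g_w^{-1}\quad\text{for }|w|<j,\qquad h_w=\id\quad\text{for }|w|=j ,
\]
choosing the orientation of each $g_w$ so that $h_w$ preserves orientation. Each of the three factors has complexity at most $\delta^{-C}$. By Lemma \ref{Isotopy}, $h_w$ is $\delta^{-C}$-admissible. All the maps $h_w$ and $e_i$ preserve the $Z$-coordinates.

\emph{The distortion.} Multiplying the bounds for the $h_w$ would lose too much, so we compute in the solids. Put $\Theta_w=\Psi_wh_w^{-1}p_w$. Then $\Theta_\varnothing=p_\varnothing$ and
\begin{equation}\label{Telescope}
\Theta_{wi}=\Theta_w\,\beta_w^{-1}\,\tilde e,\qquad\text{where }\tilde e=g_w^{-1}\,e_i\,p_{wi}.
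\end{equation}
In $\tilde e$ the maps $g_w$ and $p_{wi}$ cancel. Indeed, let $\zeta\in Z$ and $y\in D$. Over $P_K\times[-\frac12,\frac12]$, Lemma \ref{Standard} gives
\[
\tilde e(p,s,\zeta,y)=(p,s',\zeta,y'),\qquad(s',y')=\alpha_i(s,y).
\]
Over the two remaining parts of $N_{wi}$, formula \eqref{Arc} gives
\[
\tilde e(x,\zeta,y)=(\phi(x),\zeta,a_\pm(y)),
\]
and $\phi$ preserves lengths. So $\tilde e$ has distortion at most $C$, and so has $\beta_w$. By \eqref{Telescope}, $\Theta_w$ has distortion at most $CM\cdot C^{j}\le\delta^{-C}$. A bound of the same form follows for $\Psi_w=\Theta_wp_w^{-1}h_w$.

\emph{The oscillation.} The label on $P_K\times I$ does not depend on $s$, so $\tilde e$ preserves labels. The map $\beta_w$ changes them by at most $C/M$, and $|v_l\circ p_\varnothing-\bar u|\le C/M$. Hence \eqref{Telescope} gives
\[
|v_l\circ\Theta_w-\bar u|\le C(|w|+1)/M ,
\]
with $C$ independent of $M$. For $C_0$ large this is at most $\delta/4$. Since $\Psi_w$ and $\Theta_w$ have the same image, $\osc(v_l\circ\Psi_w)\le\delta$ for $|w|=j$.
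\end{proof}

\section{Shrinking with polynomial distortion}
\begin{proposition}\label{Shrink}
There is $A\ge1$ with the following property. For every $0<\varepsilon\le\frac12$ there is a homeomorphism $H$ of $T$, equal to the identity on $\partial T$ and of distortion at most $\varepsilon^{-A}$, such that
\[
\diam H(T_w)\le\varepsilon\qquad\text{whenever }|w|\ge A\log(1/\varepsilon).
\]
\end{proposition}

\begin{proof}
Concatenate the schemes of Proposition \ref{One} for $l=1,\dots,d-1$, with $\delta=\varepsilon^9/d$. Each of them preserves the $v$-coordinates that it does not shrink. So $v$ varies by at most $\varepsilon^9$ on the image of every final map. Now place the scheme of Proposition \ref{Twist} in front. The resulting scheme has cost at most $\varepsilon^{-C}$, hence depth at most $C\log(1/\varepsilon)$. Its final maps satisfy
\[
\diam\Pi\Psi_w(T)\le C\varepsilon,\qquad\Psi_w(T)\subset S\times D' .
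\]
Take the homeomorphism of Lemma \ref{Realize} and follow it by a radial homeomorphism of the factor $D$, of distortion at most $C/\varepsilon$, which takes $D'$ onto $\varepsilon D$. The tubes of the final generation, and hence all later ones, now have diameter at most $C\varepsilon$. It remains to replace $\varepsilon$ by $\varepsilon/C$.
\end{proof}

\section{Conclusion}
Applying Proposition \ref{Shrink} at a rapidly decreasing sequence of scales gives our main result.

\begin{theorem}\label{Main}
Let $n\ge4$ and $0<\lambda<1$, and let $(\mathbb X,\rho)$ be the spun space of any pattern of returning arcs. There are a homeomorphism $F\colon\mathbb X\to\Sn$ and constants $C,\nu>0$ such that
\begin{equation}\label{BiHolder}
C^{-1}\rho(x,x')^{1/\nu}\le|F(x)-F(x')|\le C\rho(x,x')^{\nu}
\end{equation}
for all $x,x'\in\mathbb X$.
\end{theorem}

\begin{proof}
We use the path metric of $\Sn$, which is comparable to the Euclidean one. Let $\varepsilon_k=2^{-B^k}$, where $B\ge2$ will be fixed shortly. For $k\ge1$ let $H_k$ be given by Proposition \ref{Shrink} with $\varepsilon=\varepsilon_k$, and put
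\[
j_k=\lceil A\log(1/\varepsilon_k)\rceil,\qquad J_k=j_1+\dots+j_k,\qquad J_0=0 .
\]
Define homeomorphisms $F_k$ of $\Sn$ as follows. Let $F_0=\id$. Let $F_k=F_{k-1}e_wH_ke_w^{-1}$ on each tube $T_w$ of generation $J_{k-1}$, and $F_k=F_{k-1}$ elsewhere. If $w=w_1\dots w_k$ with $|w_l|=j_l$, then
\[
F_ke_w=H_1e_{w_1}H_2e_{w_2}\cdots H_ke_{w_k}.
\]
We have $\sum_{l\le k}\log(1/\varepsilon_l)\le2\log(1/\varepsilon_k)$. So $J_k$ is comparable to $\log(1/\varepsilon_k)$, and both $F_ke_w$ and $F_k$ have distortion at most $\varepsilon_k^{-A'}$, with $A'\ge1$ independent of $B$. Take $B=2A'$. Then
\[
\diam F_k(T_w)\le C\varepsilon_{k-1}^{-A'}\varepsilon_k=C\varepsilon_k^{1/2}\qquad\text{for }|w|=J_k .
\]
All later maps agree with $F_k$ outside these tubes and give each tube the same image. Hence the $F_k$ converge uniformly to a continuous surjection $F\colon\Sn\to\Sn$ with the same two properties.

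We compare $\rho(x,x')$ with $\dist(F(x),F(x'))$. By the preceding estimates and \eqref{Semmes}, there are $b\ge1$ and $0<c\le1$ such that the tubes of generation $J_k$ satisfy the following for every $k\ge1$.
\begin{itemize}
\item For a path outside the tubes, its $\ell_{J_k}$-length and the length of its image under $F_k$ differ by a factor of at most $\varepsilon_k^{-b}$.
\item The $\rho$-diameter of a tube and the diameter of its image are at most $C\varepsilon_k^{c}$.
\item A path joining two distinct tubes has $\ell_{J_k}$-length at least $\varepsilon_k^{b}$. A path joining their images has length at least $\varepsilon_k^{b}$.
\end{itemize}

Suppose that one of the two distances, call it $t$, is less than $\varepsilon_k^{b+1}$. Then the two points, or their images, are joined by a path whose corresponding length is less than $\varepsilon_k^{b+1}$. This path meets at most one tube. Transfer by $F_k^{\pm1}$ its parts before the first and after the last contact with that tube. We find that the other distance is at most $\varepsilon_k+C\varepsilon_k^c$.

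If $t=0$, let $k\to\infty$; the other distance vanishes too. If $t>0$ is small, choose $k$ with $\varepsilon_{k+1}^{b+1}\le t<\varepsilon_k^{b+1}$. Since $\varepsilon_{k+1}=\varepsilon_k^B$, the other distance is at most $Ct^\nu$, where $\nu=c/(B(b+1))$. Both distances are bounded, so this estimate holds for all $t$. Thus $F$ descends to a homeomorphism $\mathbb X\to\Sn$ satisfying \eqref{BiHolder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Holder}]
Apply Theorem \ref{Main} to the Bing pattern with $\lambda=\frac12$. By \eqref{Equivariant} and \eqref{BiHolder}, the maps $FgF^{-1}$, $g\in O(n-2)$, are uniformly H\"older continuous with exponent $\gamma=\nu^2$. By \eqref{Semmes}, $\diam F(T_w)\le C2^{-\nu|w|}$.
\end{proof}

\begin{remark}
The depth and the diameter estimate in Proposition \ref{Shrink} do not depend on the pattern; only the distortion does. So the pattern may vary with the generation. If the $\varepsilon_k$ are then chosen successively so small that the tubes of generation $J_k$ have images of diameter below $1/k$, the limit $F$ still induces a homeomorphism. In particular the ramified spaces of Theorem \ref{Ramified} are spheres.
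\end{remark}

\end{document}
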